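\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\pd}{\partial}
\newcommand{\bV}{\overline V}
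\newcommand{\hK}{\widehat K}
\newcommand{\hX}{\widehat X}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Almost sure chaos for natural Hamiltonian systems]{Almost sure chaos and non-integrability for natural Hamiltonian systems with a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V^L$ be a Gaussian random trigonometric polynomial of degree~$L$ on the $d$-dimensional torus, $d\geq2$. Enciso, Peralta-Salas and Romaniega showed that the Hamiltonian $\frac12|p|^2+V^L(q)$ has horseshoes and invariant tori with a probability that tends to~$1$ as $L\to\infty$. We prove that the probability equals~$1$ for every $L\geq1$, and that almost surely all analytic first integrals are functions of the energy. This holds for any absolutely continuous law of the coefficients. In the Gaussian case we also show that, over a cube of side~$\ell$, every level in an arbitrary compact range of energies carries at least a constant times $(\ell L)^d$ horseshoes, together with invariant tori, outside an event of probability $e^{-\nu(\ell L)^d}$. The order of this exponent is sharp, and the bound extends to compact Riemannian manifolds.
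\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian system chosen at random is expected to display regular and chaotic motions side by side, and to conserve nothing but its energy. Markus and Meyer~\cite{MM} proved that a generic smooth Hamiltonian is neither integrable nor ergodic. They left open the integrability question for natural Hamiltonians
\[
H_V(q,p):=\tfrac12|p|^2+V(q)\,,
\]
where only the potential may vary.

A probabilistic answer was given by Enciso, Peralta-Salas and Romaniega~\cite{EPR}. For a Gaussian trigonometric potential of degree~$L$ on $\TT^d:=(\RR/2\pi\ZZ)^d$, they found horseshoes and invariant tori over each cube of a fixed grid, in a certain window of energies, with a probability tending to~$1$ as $L\to\infty$. When $d=2$ this rules out additional analytic first integrals. Their argument gives no rate of convergence and does not apply to a given value of~$L$.

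Other results rely on an infinite-dimensional space of perturbations or restrict the form of the integrals. Contreras, Miranda and Perona~\cite{CMP} create positive entropy by adding small smooth potentials. Enciso, Garz\'on and Peralta-Salas~\cite{EGP} obtain invariant tori and hyperbolic periodic orbits at low energies for generic smooth potentials on~$\TT^2$, and point out that transverse homoclinic orbits escape their analysis because the splitting is exponentially small. For trigonometric polynomials, Kozlov and Treshchev~\cite{KT} and Combot~\cite{Combot} characterized complete integrability with integrals that are, respectively, polynomial in the momenta and rational. These algebraic results do not produce chaotic orbits, and do not concern integrals that are merely real analytic.

In this paper we show that no limit in the degree is needed: almost every trigonometric polynomial of any given degree is chaotic and has no additional analytic first integral. We also obtain the optimal form of the probability estimate in the localized statement of~\cite{EPR}.

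Let us fix the notation. Throughout, $d\geq2$. We write $\cP_L$ for the space of real trigonometric polynomials with frequencies in
\[
\cS:=\{n\in\ZZ^d:0<|n|_\infty\leq L\}\,,
\]
and $X_V$ for the Hamiltonian vector field of~$H_V$ on $T^*\TT^d$. The Gaussian ensemble of~\cite{EPR} is
\[
V^L(q):=d_L^{-1/2}\sum_{n\in\cS}a_ne^{in\cdot q}\,,\qquad d_L:=\#\cS\,,
\]
where the $a_n$ are standard complex Gaussians, independent except for the relation $a_{-n}=\overline{a_n}$. A \emph{horseshoe} is a compact hyperbolic subset of an energy level on which the flow is conjugate to a suspension of a transitive subshift of finite type with positive entropy. \emph{Invariant tori} are always $d$-dimensional and ergodic. Subsets of an energy level are measured with the Liouville measure $\de(H_V-h)\,dq\,dp$.

Our main result is the following.

\begin{theorem}\label{T1}
Fix any $L\geq1$, and let $V$ be a random element of~$\cP_L$ with an absolutely continuous law, for instance $V=V^L$.
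\begin{enumerate}
\item With a probability tending to~$1$ as $h\to\infty$, the level $\{H_V=h\}$ contains a horseshoe and a positive-measure set of invariant tori, and the flow on this level has no nonconstant analytic first integral.
\item With probability~$1$, horseshoes and a positive-measure set of invariant tori coexist on each level in an unbounded open set of energies, and every real analytic first integral of~$X_V$ on $T^*\TT^d$ is a function of~$H_V$.
\end{enumerate}
\end{theorem}

The horseshoes of Theorem~\ref{T1} wind around the torus. If one asks for horseshoes over a prescribed cube and at prescribed energies, as in~\cite{EPR}, probability one cannot be attained. The next theorem determines the order of the logarithm of the probability of failure.

\begin{theorem}\label{T2}
Given any real numbers $h_1<h_2$, there are constants $\nu,R,C>0$, depending only on $d,h_1,h_2$, with the following properties. Let $Q\subset\TT^d$ be a cube of side $\ell\in[R/L,2\pi]$.
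\begin{enumerate}
\item Outside an event of probability at most $e^{-\nu(\ell L)^d}$, for all $h\in[h_1,h_2]$ simultaneously, the set $T^*Q\cap\{H_{V^L}=h\}$ contains at least $\nu(\ell L)^d$ pairwise disjoint horseshoes, each of topological entropy at least $\nu L$, and a set of invariant tori of measure at least $\nu\ell^d$.
\item If $\ell\leq1$, then all these sets are empty with probability at least $e^{-C(\ell L)^d}$.
\end{enumerate}
\end{theorem}

In comparison with \cite[Theorem~1.1]{EPR}, the energy interval is arbitrary, the cubes may shrink down to the scale~$1/L$, and the bounds that were known in expectation hold with overwhelming probability. Recall that the \emph{$N$-grid} is the partition of~$\TT^d$ into $(2N)^d$ cubes of side $\pi/N$.

\begin{corollary}\label{cor}
For each $L\geq1$, almost surely $X_{V^L}$ is not completely integrable, either with analytic first integrals or with smooth first integrals that are nondegenerate in the sense of~\cite{Pat}. Moreover, given $h_1<h_2$ there is $\nu'>0$ such that almost surely, for all large~$L$, the conclusion of Theorem~\ref{T2}(1) holds in every cube of every $N$-grid with $N\leq\nu'L(\log L)^{-1/d}$.
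\end{corollary}

Let us describe the proof of Theorem~\ref{T1}. We choose a resonant direction along which the averaged system contains an uncoupled pendulum. At high energies, the other modes act on it as a rapid forcing of order one, and the separatrix splits by an exponentially small amount. In such a regime the Melnikov function need not predict the splitting; see~\cite{BFGS}. We do not compute its asymptotics. Instead, we multiply the forcing by a complex amplitude~$\mu$. The first harmonic of the splitting function is holomorphic in~$\mu$, it satisfies an almost optimal upper bound on a disk, and its derivative at $\mu=0$ is a Melnikov integral that nearly attains this bound. By subharmonicity, it nearly attains the bound for most real amplitudes. It then dominates the other harmonics, which gives transversality.

Several ingredients are borrowed. The Lyapunov--Schmidt approach to homoclinic orbits follows Palmer~\cite{Palmer}, and its combination with complex shifts of time is in the spirit of~\cite{Ang,FS}. Potential theory in a parameter was used by P\'erez-Marco~\cite{PM} to study the divergence of normal forms. Our obstruction to first integrals is a version of criteria of Dovbysh~\cite{Dov} and Cresson~\cite{Cre}. Theorem~\ref{T2} combines the local model of~\cite{EPR} with the concentration argument that Nazarov and Sodin~\cite{NS09} devised for nodal domains.

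The paper is organized as follows. Section~\ref{S.normal} contains a normal form at high energies. Transverse homoclinic orbits are constructed in Section~\ref{S.split}, and first integrals are excluded in Section~\ref{S.integrals}. Theorem~\ref{T1} is proved in Section~\ref{S.T1}, and Theorem~\ref{T2} and Corollary~\ref{cor} in Section~\ref{S.T2}. Section~\ref{S.manifolds} extends Theorem~\ref{T2}(1) to compact manifolds, which supplies the growth rate that was left undetermined in \cite[Section~6]{EPR}.

\section{A resonant normal form at high energies}\label{S.normal}

Until the end of Section~\ref{S.T1}, $L$ is fixed and $m:=d-1$. Consider the orthogonal integer vectors
\[
k:=(L,\dots,L,1)\,,\qquad \om:=(1,\dots,1,-Lm)\,.
\]
The hyperplane $E:=\om^\perp$ is the orthogonal sum of $\RR k$ and
\[
E':=\{y\in\RR^d: y_d=0,\ y_1+\dots+y_m=0\}\,.
\]
For every $n\in\ZZ^d$ one has
\begin{equation}\label{E.nk}
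\frac{n\cdot k}{|k|^2}=\al\,n\cdot\om+n_d\,,\qquad\text{where }\al:=\frac L{|k|^2}\in(0,\tfrac12]\,.
\end{equation}

\begin{lemma}\label{L.lattice}
Let $n\in\cS$. If $n\cdot\om=0$, then $n=\pm k$ or $n\in E'$. If $n\cdot\om=1$, then either $n_d=0$, or $n_d=-1$ and $n=e_j-k$ for some $j\leq m$.
\end{lemma}

\begin{proof}
The sum $n_1+\dots+n_m=n\cdot\om+Lm\,n_d$ has modulus at most~$Lm$. If $n\cdot\om=0$ and $n_d\neq0$, this forces $n_d=\pm1$ and $n_j=\pm L$ for all $j\leq m$. If $n\cdot\om=1$, it excludes $n_d\geq1$. It also excludes $n_d\leq-2$, since then $L\geq2$ and $2Lm-1>Lm$. Finally, if $n_d=-1$, the entries of $n+k$ are nonnegative, the last one is zero, and they add up to~$1$.
\end{proof}

We split $V\in\cP_L$ as $V=\bV+W$, where $\bV$ collects the frequencies in~$E$. By the lemma,
\[
\bV(q)=A\cos(k\cdot q+\varphi)+U(y)\,,
\]
where $A\geq0$, $y$ is the orthogonal projection of~$q$ on~$E'$, and $U$ is a periodic function on~$E'$. When $d=2$ the term~$U$ is absent.

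\begin{lemma}\label{L.generic}
For almost every~$\bV$ there is a maximum point of~$U$ where the Hessian has eigenvalues $-\la_2^2,\dots,-\la_m^2$, and the numbers $\la_1:=A^{1/2}|k|,\la_2,\dots,\la_m$ are positive and rationally independent.
\end{lemma}

\begin{proof}
The vectors $e_j-e_l$ with $1\leq j<l\leq m$ belong to $\cS$ and span~$E'$, and their tensor squares form a basis of the symmetric tensors on~$E'$. Using the corresponding sines and cosines, we see that the linear map $U\mapsto(\nabla U(y),\nabla^2U(y))$ is onto for each~$y$. Hence $\{(U,y):\nabla U(y)=0\}$ is a vector bundle over~$E'$, whose total dimension is that of the space of functions~$U$. The pairs for which $-\nabla^2U(y)$ is nonnegative and the square roots of its eigenvalues are rationally dependent form a null set in each fiber. They are thus a null set in the bundle, and their image under the smooth projection $(U,y)\mapsto U$ is null. For any other~$U$, all but countably many values of~$A$ have the required property.
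\end{proof}

Fix such a~$\bV$. We translate the torus so that the origin is the corresponding maximum of~$\bV$, subtract $\bV(0)$, and divide the potential by~$\la_1^2$, which amounts to rescaling time and momenta. These operations act on~$W$ by an invertible linear map and on the energy by an increasing affine map, both depending only on~$\bV$. In suitable orthonormal coordinates $z=(z_1,\dots,z_m)$ on~$E$ we then have
\[
\bV(z)=\frac{\cos x-1}{|k|^2}+U(z_2,\dots,z_m)\,,\qquad x:=k\cdot z=|k|z_1\,,
\]
where $U=-\frac12\sum_{i\geq2}\la_i^2z_i^2+O(|z|^3)$ and $\la_1=1,\la_2,\dots,\la_m$ are rationally independent.

Write $\zeta=(z,P)$ and $K_0(\zeta):=\frac12|P|^2+\bV(z)$, and let $X_0$ be the Hamiltonian field of~$K_0$. It has the solution $\ga(t)=(z(t),z'(t))$ given by
\begin{equation}\label{E.gamma}
x(t)=4\arctan e^t\,,\quad z_2=\dots=z_m=0\,,\qquad e^{ix(t)/2}=\frac{1+ie^t}{1-ie^t}\,.
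\end{equation}
This orbit lies in $\{K_0=0\}$ and joins the hyperbolic equilibria $0$ and $(z_*,0)$, where $z_*:=2\pi k/|k|^2$. It is holomorphic for $|\operatorname{Im}t|<\frac\pi2$. On each smaller strip, $\ga$ is bounded and $\ga'$ decays exponentially.

Now fix $W$ as well, and consider the potentials $\bV+\mu W$ with $|\mu|<3$. Only $\mu\in(0,1)$ has a dynamical meaning for us, but complex values will be essential. All constants may depend on $\bV$ and~$W$. We use the covering $E\times(\RR/2\pi\ZZ)\to\TT^d$ given by $q=z+\theta\om$, so that
\[
W(z,\theta)=\sum_{n\in\cS\setminus E}w_n\,e^{in\cdot z}e^{i(n\cdot\om)\theta}\,.
\]
Since $2\pi e_d=z_*+\theta_*\om$ for some $\theta_*$, the map
\begin{equation}\label{E.deck}
(z,P,\theta)\mapsto(z+z_*,P,\theta+\theta_*)
\end{equation}
is a deck transformation. The Hamiltonian reads $K_0+\mu W+p_\theta^2/(2|\om|^2)$.

We write the energy as $h=|\om|^2/(2\ep^2)$, solve for $p_\theta>0$, and parametrize the orbits by the variable~$t$ defined by $\theta=\tau+t/\ep$, where $\tau$ is a constant phase. By the usual isoenergetic reduction, the orbits are those of the nonautonomous Hamiltonian $-p_\theta/\ep$. Up to a constant, this is
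\[
K:=f(K_0+\mu W)\,,\qquad f(s):=\frac{|\om|^2}{\ep^2}\bigg(1-\sqrt{1-\frac{2\ep^2s}{|\om|^2}}\bigg)=s+\frac{\ep^2s^2}{2|\om|^2}+O(\ep^4)\,.
\]

\begin{proposition}\label{P.normal}
On any bounded open set $\cD\subset\CC^{2m}$ and for small~$\ep$, there is a symplectic change of variables $\Psi=\mathrm{id}+O(\ep)$, analytic and $2\pi$-periodic in~$\theta\in\RR$ and holomorphic in $(\zeta,\mu)$, which transforms $K$ into
\begin{equation}\label{E.normal}
\hK=K_0+\ep^2K_2+O(\ep^3)\,,\qquad K_2:=\frac{K_0^2}{2|\om|^2}+\mu^2U_2(z)\,,
\end{equation}
where
\begin{equation}\label{E.U2}
U_2(z):=\frac12\sum_{n\cdot\om=n'\cdot\om\neq0}\frac{n\cdot n'}{(n\cdot\om)^2}\,w_nw_{-n'}\,e^{i(n-n')\cdot z}\,.
\end{equation}
The error term is uniform, as are its derivatives with respect to~$\theta$ of any fixed order. The map $\Psi$ does not depend on~$\cD$, is real for real arguments, commutes with~\eqref{E.deck}, and is the identity when $\mu=0$.
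\end{proposition}

\begin{proof}
Let $W_1$ be the primitive of~$W$ in~$\theta$ with zero mean. Replacing $P$ by $P-\ep\mu\nabla_zW_1$ and subtracting $\mu W$ from the Hamiltonian is a canonical transformation. It yields
\[
K_0-\ep\mu P\cdot\nabla_zW_1+\ep^2\bigg(\frac{\mu^2}2|\nabla_zW_1|^2+\frac{(K_0+\mu W)^2}{2|\om|^2}\bigg)+O(\ep^3)\,.
\]
The term of order~$\ep$ has zero mean in~$\theta$. It is removed by the time-one map, at frozen~$\theta$, of a Hamiltonian $\ep^2S_2$, where $S_2$ is, up to sign, its primitive with zero mean. The only new term of order~$\ep^2$ is the Poisson bracket of $K_0$ and~$S_2$, which has zero mean. A similar step with a generator $\ep^3S_3$ replaces the coefficient of~$\ep^2$ by its mean. This mean is $K_2$, because the mean of $\frac12(|\nabla_zW_1|^2+|\om|^{-2}W^2)$ is~\eqref{E.U2}. The three generators are entire, invariant under~\eqref{E.deck}, and zero for $\mu=0$, which gives the remaining assertions.
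\end{proof}

Let $\hX(\zeta,\theta)$ be the Hamiltonian field of~$\hK$. Since $\hX=X_0+O(\ep^2)$ and the origin is hyperbolic for~$X_0$, exactly one solution stays in a fixed small neighborhood of the origin for all times. It is a hyperbolic periodic orbit $\zeta=\Pi(\theta)$. Its image $\Pi^+$ under~\eqref{E.deck} has the same property near $(z_*,0)$. Both project to the same closed orbit in $T^*\TT^d$.

Set $T:=2\pi\ep\lfloor1/\ep\rfloor$. This is a multiple of the period in~$t$, and it tends to~$2\pi$. The time-$T$ map of~$\hX$ is $O(\ep^2)$-close to that of~$X_0$, so its eigenvalues at the fixed point are simple. We write them as $e^{\pm T\la_i(\mu,\ep)}$, where $\la_i(\mu,\ep)=\la_i+O(\ep^2)$ is holomorphic in~$\mu$ and real for real~$\mu$. For $\mu=0$ we have $\hK=f(K_0)$ with $f'(0)=1$, so $\la_i(0,\ep)=\la_i$. Consequently, no rational relation among these exponents holds identically in~$\mu$, and we obtain:

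\begin{lemma}\label{L.nonres}
For each small~$\ep$, the numbers $\la_1(\mu,\ep),\dots,\la_m(\mu,\ep)$ are rationally independent for all but countably many $\mu\in(0,1)$.
\end{lemma}

\section{Splitting of the separatrix for most amplitudes}\label{S.split}

Let $\psi(t):=\nabla K_0(\ga(t))$ and $\chi:=\psi/\int_\RR|\psi|^2dt$. Dots denote the complex bilinear product. We denote by $C_b$ the space of bounded continuous functions $\RR\to\CC^{2m}$, and by $C_b^1$ the space of those whose derivative is also in~$C_b$. For each phase~$\tau$, we look for $v\in C_b^1$ and $c\in\CC$ such that $\zeta:=\ga+v$ satisfies
\begin{equation}\label{E.LS}
\zeta'=\hX(\zeta,\tau+t/\ep)+c\,\chi(t)\,,\qquad\int_\RR\ga'\cdot v\,dt=0\,.
\end{equation}
The zeros of the \emph{splitting function} $c(\tau)$ correspond to true orbits.

\begin{proposition}\label{P.LS}
For small~$\ep$, problem~\eqref{E.LS} has a unique solution $(v,c)$ in a fixed small ball of $C_b^1\times\CC$, and its linearization at this solution is invertible. The solution is smooth and $2\pi$-periodic in~$\tau$, holomorphic in~$\mu$, real for real~$\mu$, and zero for $\mu=0$. Moreover:
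\begin{enumerate}
\item $v=\ep^2v_2+O(\ep^3)$ and $\pd_\tau v=O(\ep^3)$ in $C_b^1$, where $v_2$ is independent of $\tau$ and~$\ep$ and solves
\begin{equation}\label{E.v2}
v_2'=DX_0(\ga)v_2+X_{K_2}(\ga)+\mathrm{const}\cdot\chi\,.
\end{equation}
\item For each $\rho<\frac\pi2$ there is $\ep_\rho>0$ such that the Fourier coefficients of $c(\tau)=\sum_jc_j(\mu)e^{ij\tau}$ satisfy
\begin{equation}\label{E.upper}
|c_j(\mu)|\leq e^{-|j|\rho/\ep}\qquad\text{for }\ep<\ep_\rho\,,\ |\mu|<3\,,\ j\in\ZZ\,.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For complex $s$ with $|s|\leq\rho$, write $\ga_s(t):=\ga(s+t)$, and similarly $\psi_s,\chi_s$. Consider the problem obtained from~\eqref{E.LS} by replacing $\ga,\chi$ with $\ga_s,\chi_s$. We do not shift the argument $\tau+t/\ep$, which remains real. The linear part of the problem is the operator
\[
\cL_s(v,c):=\bigg(v'-DX_0(\ga_s)v-c\chi_s\,,\ \int_\RR\ga_s'\cdot v\,dt\bigg)
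\]
from $C_b^1\times\CC$ to $C_b\times\CC$. The matrix $DX_0(\ga_s(t))$ tends to the same hyperbolic matrix as $t\to\pm\infty$, so $\cL_s$ is Fredholm of index zero \cite[Lemma~4.2]{Palmer}.

Suppose that $\cL_s(v,c)=0$. The function $\psi_s$ solves the adjoint variational equation and decays exponentially, and $\int\psi_s\cdot\chi_s\,dt=1$ by Cauchy's theorem. Integrating $(\psi_s\cdot v)'=c\,\psi_s\cdot\chi_s$ gives $c=0$. Thus $v$ is a bounded solution of the variational equation. Its $z_i$-components with $i\geq2$ solve $u''=\la_i^2u$, so they vanish. Its pendulum component has constant Wronskian with~$\ga_s'$, and the constant is zero because $\ga_s'$ decays. Hence $v$ is a multiple of~$\ga_s'$. As $\int\ga_s'\cdot\ga_s'\,dt=\int|\ga'|^2dt\neq0$, we get $v=0$. Therefore $\cL_s$ is invertible. It depends holomorphically on~$s$, so $\cL_s^{-1}$ is uniformly bounded for $|s|\leq\rho$.

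Apply Proposition~\ref{P.normal} on a bounded neighborhood of $\ga(\{|\operatorname{Im}t|\leq\rho\})$. The shifted problem takes the form
\[
\cL_s(v,c)=\big(\ep^2X_{K_2}(\ga_s+v)+O(|v|^2)+O(\ep^3),\,0\big)\,,
\]
where $\tau$ only enters the last error term. The contraction principle gives a unique small solution, of size $O(\ep^2)$, which is holomorphic in $(s,\mu)$ and smooth in~$\tau$. The case $s=0$ yields all the assertions up to and including~(1). For $\mu=0$, note that $\ga$ is an orbit of $f(K_0)$.

Denote by $c(s,\tau)$ the second component of the solution. If $s$ is real and $(v,c)$ solves~\eqref{E.LS} with phase~$\tau$, then $(v(s+\cdot),c)$ solves the shifted problem with phase $\tau+s/\ep$. By uniqueness, $c(s,\tau)=c(0,\tau-s/\ep)$. The $j$th Fourier coefficient of $c(s,\cdot)$ is thus $c_je^{-ijs/\ep}$ for real~$s$, and by analytic continuation for all $|s|\leq\rho$. Since $|c(s,\tau)|\leq1$ for small~$\ep$, taking $s=\pm i\rho$ proves~\eqref{E.upper}.
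\end{proof}

We next show that~\eqref{E.upper} is almost attained to first order in~$\mu$. From now on we assume that
\begin{equation}\label{E.beta}
\beta(W):=\sum_{j=1}^mw_{e_j-k}\neq0\,,
\end{equation}
which is true for almost every~$W$.

\begin{lemma}\label{L.Melnikov}
For small~$\ep$, one has $|\pd_\mu c_1(0)|\geq e^{-\pi/(2\ep)}$.
\end{lemma}

\begin{proof}
In the original variables, $\Psi(\zeta)$ solves the equations of~$K$ with the additional term $c\,D\Psi\,\chi$. At $\mu=0$ we have $\zeta=\ga$, $c=0$ and $\Psi=\mathrm{id}$. So the bounded function $Y:=\pd_\mu[\Psi(\zeta)]_{\mu=0}$ satisfies
\[
Y'=DX_{f(K_0)}(\ga)Y+X_{f'(K_0)W}(\ga,\tau+t/\ep)+\pd_\mu c\;\chi\,.
\]
Since $K_0$ is a first integral of $f(K_0)$, the function $\psi$ solves the adjoint of the homogeneous equation. Pairing with~$\psi$ and integrating, we find
\[
\pd_\mu c(\tau)|_{\mu=0}=\int_\RR z'(t)\cdot\nabla_zW(z(t),\tau+t/\ep)\,dt\,.
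\]
By~\eqref{E.nk} and Lemma~\ref{L.lattice}, the coefficient of $e^{i\tau}$ is
\[
\pd_\mu c_1(0)=\beta(W)\,I_{\al-1}+\beta'I_\al\,,\qquad I_a:=\int_\RR e^{it/\ep}\,\frac d{dt}e^{iax(t)}\,dt\,,
\]
with a constant~$\beta'$ independent of~$\ep$.

By~\eqref{E.gamma}, the only possible singularity of $e^{iax(t)}$ in $0\leq\operatorname{Im}t\leq\pi$ is $t=i\pi/2$. Near this point, it equals $(\frac12(i\pi/2-t))^{2a}$ times a holomorphic function whose value there has modulus~$1$. Move the contour to $\operatorname{Im}t=\pi$, keeping a loop around the vertical cut from $i\pi/2$ to~$i\pi$. The horizontal part contributes $O(e^{-\pi/\ep})$. Hankel's formula for the loop integral gives
\[
I_a=e^{-\pi/(2\ep)}\ep^{2a}\big(C_a+O(\ep)\big)\,,\qquad|C_a|=\frac{2^{1-2a}\pi}{|\Gamma(-2a)|}\,.
\]
As $\al>0$ and $\al-1\in(-1,-\frac12]$, we conclude that $e^{\pi/(2\ep)}I_\al\to0$ and $e^{\pi/(2\ep)}|I_{\al-1}|\to\infty$.
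\end{proof}

To pass from $\mu=0$ to amplitudes of order one, we use a classical estimate.

\begin{lemma}\label{L.potential}
There is an absolute constant~$C_0$ such that, if $g$ is holomorphic for $|\mu|<3$, $|g|\leq1$ for $|\mu|\leq2$ and $g(0)\neq0$, then
\[
\int_0^1\log\frac1{|g(\mu)|}\,d\mu\leq C_0\log\frac1{|g(0)|}\,.
\]
\end{lemma}

\begin{proof}
By the Poisson--Jensen formula in the disk of radius~$2$, $-\log|g|$ is the sum of a nonnegative harmonic function and of the Green functions
\[
G_a(\mu):=\log\bigg|\frac{4-\bar a\mu}{2(\mu-a)}\bigg|
\]
at the zeros~$a$ of~$g$. It suffices to prove the bound for each summand. For the harmonic function, and for $G_a$ with $|a|\geq\frac32$, it follows from Harnack's inequality. If $|a|<\frac32$, then $G_a(0)\geq\log\frac43$, while $\int_0^1G_a\,d\mu\leq\int_0^1\log(3/|\mu-a|)\,d\mu$ is bounded uniformly in~$a$.
\end{proof}

\begin{proposition}\label{P.most}
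The Lebesgue measure of the set of $\mu\in(0,1)$ for which
\begin{equation}\label{E.good}
|c_1(\mu)|\geq e^{-2/\ep}
\end{equation}
tends to~$1$ as $\ep\to0$.
\end{proposition}

\begin{proof}
Fix $\rho<\frac\pi2$ and put $g(\mu):=e^{\rho/\ep}c_1(\mu)/\mu$. This function is holomorphic, and $|g|\leq1$ for $|\mu|\leq2$ by~\eqref{E.upper} and the maximum principle. By Lemmas~\ref{L.Melnikov} and~\ref{L.potential},
\[
\int_0^1\log\frac1{|g|}\,d\mu\leq\frac{C_0(\frac\pi2-\rho)}\ep\,.
\]
If $\mu\in(\ep,1)$ violates~\eqref{E.good}, then $-\log|g(\mu)|\geq(2-\rho)/\ep+\log\ep\geq1/(3\ep)$ for small~$\ep$. The set where~\eqref{E.good} fails therefore has measure at most $\ep+3C_0(\frac\pi2-\rho)$. Since $c_1$ does not depend on~$\rho$, we may let $\ep\to0$ and then $\rho\to\frac\pi2$.
\end{proof}

\begin{proposition}\label{P.transverse}
If $\ep$ is small and $\mu\in(0,1)$ satisfies~\eqref{E.good}, then $c$ has a simple zero~$\tau_0$. The corresponding solution of~\eqref{E.LS} is an orbit along which the unstable manifold of~$\Pi$ and the stable manifold of~$\Pi^+$ intersect transversely.
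\end{proposition}

\begin{proof}
We first control the mean~$c_0$. Write the solution as $\zeta(t;\tau)$ and set $Z(t,\theta):=\zeta(t;\theta-t/\ep)$. Then
\begin{equation}\label{E.Z}
\pd_tZ+\ep^{-1}\pd_\theta Z=\hX(Z,\theta)+c(\theta-t/\ep)\chi(t)\,.
\end{equation}
By Proposition~\ref{P.LS}(1), $\pd_tZ$ is the value at $\tau=\theta-t/\ep$ of
\[
\eta:=\zeta'-\ep^{-1}\pd_\tau\zeta=\ga'+O(\ep^2)\,.
\]
Let $\varpi:=dz\wedge dP$, so that $\varpi(\hX,\cdot)=d\hK$. The action of the loop $Z(t,\cdot)=(z,P)$ is
\[
\cA(t):=\int_0^{2\pi}\big(\ep^{-1}P\cdot\pd_\theta z-\hK(Z,\theta)\big)\,d\theta\,.
\]
Taking the symplectic product of~\eqref{E.Z} with $\pd_tZ$, we get
\begin{equation}\label{E.flux}
\cA'(t)=\int_0^{2\pi}c(\tau)\,\varpi\big(\chi(t),\eta(t;\tau)\big)\,d\tau\,.
\end{equation}

As $t\to-\infty$, $Z(t,\cdot)$ converges uniformly to~$\Pi$. Indeed, $\chi$ decays, so any limit of translates $\zeta(t_n+\cdot\,;\tau_n)$ with $t_n\to-\infty$ and convergent phases is a true solution that stays near the origin for all times. Likewise, $Z(t,\cdot)\to\Pi^+$ as $t\to+\infty$. Since $\pd_\theta Z$ is bounded, $\cA(t)$ converges to the actions of $\Pi$ and~$\Pi^+$, which are equal by the symmetry~\eqref{E.deck}. Integrating~\eqref{E.flux} and using $\varpi(\ga',\chi)=\psi\cdot\chi$, we obtain
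\[
\int_0^{2\pi}c(\tau)b(\tau)\,d\tau=0\,,\qquad b(\tau):=\int_\RR\varpi(\eta,\chi)\,dt=1+O(\ep^2)\,.
\]
Hence $|c_0|\leq C\ep^2\sup|c-c_0|$.

By~\eqref{E.upper} with $\rho=\frac32$, we have $\sum_{|j|\geq2}|jc_j|=O(e^{-3/\ep})$. Together with~\eqref{E.good} and $c_{-1}=\overline{c_1}$, this shows that
\[
\frac{c(\tau)}{2|c_1|}=\cos(\tau+\arg c_1)+o(1)\qquad\text{in }C^1\,.
\]
So $c$ has a simple zero~$\tau_0$. By the above, $\zeta(\cdot\,;\tau_0)$ is an orbit from $\Pi$ to~$\Pi^+$.

A vector tangent to both invariant manifolds, in a section $\theta=\mathrm{const}$, generates a bounded solution~$Y$ of $Y'=D\hX\,Y$. Applying $\pd_t-\ep^{-1}\pd_\tau$ to~\eqref{E.LS} at $\tau=\tau_0$ gives
\[
\eta'=D\hX\,\eta-\ep^{-1}c'(\tau_0)\chi\,.
\]
Choose $a\in\RR$ such that $\int\ga'\cdot(Y-a\eta)\,dt=0$. Then $(Y-a\eta,\,a\ep^{-1}c'(\tau_0))$ lies in the kernel of the linearization of~\eqref{E.LS}, which is trivial. Thus $a=0$ and $Y=0$. Both manifolds have dimension~$m$ in a section of dimension~$2m$, so they are transverse.
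\end{proof}

\section{Absence of analytic first integrals}\label{S.integrals}

When $d\geq3$, a horseshoe does not by itself preclude additional analytic integrals, as one sees by considering products. The homoclinic orbit must also be in general position, in the sense of the next lemma (compare \cite{Cre,Dov}).

\begin{lemma}\label{L.obstruction}
Let $\Phi$ be a local analytic symplectic map of~$\RR^{2m}$. Let $\si$ be an analytic Lagrangian embedding of a ball $B\subset\RR^m$ centered at~$0$ such that $\Phi(\si(\xi))=\si(\La\xi)$ near~$0$, where $\La=\operatorname{diag}(\La_1,\dots,\La_m)$, $\La_i>1$, and the numbers $\log\La_i$ are rationally independent. Let $F$ be analytic near $\si(B)$ and $\Phi$-invariant near~$\si(0)$. Suppose that $F$ vanishes on $\si(B)$, and on a submanifold transverse to $\si(B)$ at a point $\si(\xi^*)$ with $\xi_1^*\cdots\xi_m^*\neq0$. Then $F$ vanishes near~$\si(0)$.
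\end{lemma}

\begin{proof}
Otherwise, there is a least $N\geq1$ such that some derivative of~$F$ of order~$N$ does not vanish identically on~$\si(B)$. The term of order~$N$ in the Taylor expansion of~$F$ at $\si(\xi)$ is then a homogeneous polynomial on the normal space to $\si(B)$. As $\si$ is Lagrangian, the functionals $y_i:=\varpi(\pd_i\si(\xi),\cdot)$ are coordinates on this space. So the polynomial has the form
\[
F_N(\xi,y)=\sum_{|b|=N}f_b(\xi)\,y^b\,,
\]
with $f_b$ analytic on~$B$ and not all zero.

Since $\Phi$ is symplectic, $D\Phi$ acts in these coordinates as $(\xi,y)\mapsto(\La\xi,\La^{-1}y)$. Thus $F_N(\La\xi,\La^{-1}y)=F_N(\xi,y)$ for small~$\xi$. Expanding in powers of~$\xi$ and using rational independence, we find that $f_b(\xi)=C_b\,\xi^b$ with constants~$C_b$. The tangent space of the transverse submanifold projects onto the normal space at $\si(\xi^*)$, so $F_N(\xi^*,\cdot)=0$. Hence all the $C_b$ vanish, a contradiction.
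\end{proof}

The unperturbed orbit~$\ga$ corresponds to $\xi_2^*=\dots=\xi_m^*=0$. We will show that the term $U_2$ of the normal form moves it into general position.

For a rational function $g(s)$ that is bounded on $[0,\infty)$, with Taylor series $\sum_jg_js^j$ at~$0$, and for noninteger $\la>0$, define
\[
\cM_\la[g]:=\sum_{j\geq0}\frac{g_j\,s_0^{j-\la}}{j-\la}+\int_{s_0}^\infty s^{-\la-1}g(s)\,ds\,,
\]
where $s_0>0$ is small. This is the meromorphic continuation of $\int_0^\infty s^{-\la-1}(g(s)-g(0))\,ds$ from $0<\la<1$. Splitting the integral below at $t'=t$ and $t'=\log s_0$ and integrating term by term, we see that, for $t$ near~$-\infty$,
\begin{equation}\label{E.Mellin}
\int_\RR e^{-\la|t-t'|}g(e^{t'})\,dt'=\cM_\la[g]\,e^{\la t}+(\text{a convergent power series in }e^t)\,.
\end{equation}

By \eqref{E.nk} and~\eqref{E.U2}, $\pd_{z_i}U_2(z(t))$ is a trigonometric polynomial in~$x(t)$. By~\eqref{E.gamma}, it is therefore a bounded rational function of $s=e^t$. For $2\leq i\leq m$, we let $\ka_i(W)$ be the value of $\cM_{\la_i}$ on this function. Note that $\la_i\notin\ZZ$, since $\la_1=1$.

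\begin{lemma}\label{L.kappa}
For almost every~$W$, one has $\ka_i(W)\neq0$ for all $2\leq i\leq m$.
\end{lemma}

\begin{proof}
Each $\ka_i$ is a quadratic form in~$W$. It suffices to find a nonzero coefficient when it is written as a polynomial in the variables~$w_n$, $n\in\cS\setminus E$. Choose $j\neq l$ in $\{1,\dots,m\}$ such that the $z_i$-component~$\varrho$ of $e_j-e_l$ is nonzero, and take $n:=e_j$ and $n':=e_l-k$. Then
\[
n\cdot\om=n'\cdot\om=1\,,\qquad n\cdot n'=-L\,,\qquad n-n'=k+e_j-e_l\,.
\]
The monomial $w_nw_{-n'}$ arises in~\eqref{E.U2} from the pairs $(n,n')$ and $(-n',-n)$, which contribute equally. Its coefficient in~$\ka_i$ is thus $-\sqrt{-1}\,L\varrho\,\cM_{\la_i}[e^{ix}]$. Since $e^{ix}-1=4is/(1-is)^2$, Euler's beta integral gives
\[
\cM_\la[e^{ix}]=-\frac{4\pi\la\,e^{-i\pi\la/2}}{\sin\pi\la}\neq0\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{P.integrals}
Let $W$ satisfy \eqref{E.beta} and the conclusion of Lemma~\ref{L.kappa}. For each $\mu\in(0,1)$ there is $\ep_0(\mu)>0$ with the following property. If $\ep<\ep_0(\mu)$, condition~\eqref{E.good} holds, and the exponents $\la_i(\mu,\ep)$ are rationally independent, then every analytic first integral on the level $h=|\om|^2/(2\ep^2)$ is constant.
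\end{proposition}

\begin{proof}
We use Poincar\'e's parametrization of unstable manifolds, in the following form (see~\cite{CFL}). Let $\Phi_0$ be a holomorphic map with a hyperbolic fixed point whose unstable eigenvalues $\La_i$ are simple and satisfy no relation $\La_i=\prod_j\La_j^{a_j}$ with integers $a_j\geq0$, $\sum_j a_j\geq2$. Then every map~$\Phi$ that is uniformly close to~$\Phi_0$ on a complex neighborhood of this point has a holomorphic parametrization~$\si$ of its local unstable manifold, defined on a fixed ball, with $\Phi\circ\si=\si\circ\La$. Here $\La$ is the diagonal matrix of unstable eigenvalues of~$\Phi$. Once the eigenvectors $\pd_i\si(0)$ are normalized, $\si$ is unique and depends holomorphically on~$\Phi$.

We take as $\Phi_0$ the time-$2\pi$ map of~$X_0$, and normalize the $z_i$-component of $\pd_i\si(0)$ to be~$1$. Let $\zeta(t)$ be the orbit given by Proposition~\ref{P.transverse}. Let $\Phi$ be the map of~$\hX$ from time $t_0$ to time $t_0+T$, where $t_0\ll0$ will be chosen independently of~$\ep$.

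By~\eqref{E.normal}, $\Phi$ differs by $O(\ep^3)$ from the time-$T$ map of the autonomous Hamiltonian $K_0+\ep^2K_2$. The parametrization for the latter does not depend on~$T$ and is holomorphic in~$\ep^2$. Hence
\[
\si=\si^0+\ep^2\si^1+O(\ep^3)\,,
\]
where $\si^0,\si^1$ are holomorphic near~$0$ and independent of $\ep$ and~$t_0$. Since $K_0$ is uncoupled, $\si^0$ is the product of a map of~$\xi_1$ and a map of $(\xi_2,\dots,\xi_m)$. Moreover, $\ga(t_0)=\si^0(\xi^0)$ with $\xi^0:=(4e^{t_0}/|k|,0,\dots,0)$.

The point $\zeta(t_0)=\ga(t_0)+\ep^2v_2(t_0)+O(\ep^3)$ lies on the local unstable manifold. Since $\si^0$ is an embedding, $\zeta(t_0)=\si(\xi^*)$ with
\[
\xi^*=\xi^0+\ep^2\xi^1+O(\ep^3)\,,\qquad D\si^0(\xi^0)\,\xi^1=v_2(t_0)-\si^1(\xi^0)\,.
\]
For $i\geq2$, denote by $u_i$ and $\si^1_i$ the $z_i$-components of $v_2$ and~$\si^1$. By the product structure and the normalization,
\[
\xi_i^1=u_i(t_0)-\si^1_i(\xi^0)\,.
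\]
The field of $K_0^2$ vanishes along~$\ga$, and $\chi$ only has pendulum components. So~\eqref{E.v2} gives $u_i''=\la_i^2u_i-\mu^2\pd_{z_i}U_2(z(t))$. As $u_i$ is bounded,
\[
u_i(t)=\frac{\mu^2}{2\la_i}\int_\RR e^{-\la_i|t-t'|}\,\pd_{z_i}U_2(z(t'))\,dt'\,.
\]
From~\eqref{E.Mellin} we conclude that
\[
\xi^1_i=\frac{\mu^2\ka_i(W)}{2\la_i}\,e^{\la_it_0}+(\text{a convergent power series in }e^{t_0})\,.
\]
Since $\la_i\notin\ZZ$, this analytic function of~$t_0$ is not identically zero. Fix $t_0$ such that $\xi_i^1\neq0$ for all $i\geq2$. Then all the components of~$\xi^*$ are nonzero for small~$\ep$.

Now let $F$ be an analytic first integral on the energy level, and pull it back to the section $\theta=\tau_0+t_0/\ep$. It is constant on the unstable manifold of~$\Pi$ and on the stable manifold of~$\Pi^+$. These manifolds meet transversely at~$\si(\xi^*)$, so the two constants agree, and we may assume that they are zero. By Lemma~\ref{L.obstruction}, $F$ vanishes on an open subset of the section, hence on an open subset of the level. The level is connected, being diffeomorphic to $\TT^d\times\mathbb S^{d-1}$, so $F=0$.
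\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S.T1}

\subsubsection*{The statement for a single level}
Call a level $h>\max V$ \emph{chaotic} if it contains a hyperbolic periodic orbit with a transverse homoclinic orbit and has no nonconstant analytic first integral. By the Birkhoff--Smale theorem, such a level contains a horseshoe. Let $\cB_h\subset\cP_L$ be the set of potentials for which $h$ is not a chaotic level.

The set $\{(V,h):V\in\cB_h\}$ is Borel. Indeed, the existence of a transverse homoclinic orbit is an open condition. Next, identify the levels with $\TT^d\times\mathbb S^{d-1}$ by rescaling~$p$. By Montel's theorem, it is a closed condition in $\{h>\max V\}$ to have a first integral of oscillation at least $1/j$ that extends holomorphically, with modulus at most~$1$, to the complex $1/j$-neighborhood. It remains to take the union over~$j$.

Take $\bV$ and $W$ outside the null sets excluded in Lemma~\ref{L.generic}, in~\eqref{E.beta} and in Lemma~\ref{L.kappa}. The orbit of Proposition~\ref{P.transverse} projects to a transverse homoclinic orbit in $T^*\TT^d$. Hence Lemma~\ref{L.nonres} and Propositions~\ref{P.most} and~\ref{P.integrals} show that
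\begin{equation}\label{E.ray}
\lim_{h\to\infty}\big|\{\mu\in(0,1):\bV+\mu W\in\cB_h\}\big|=0\,.
\end{equation}
The dependence of $\ep_0$ on~$\mu$ is harmless here, by dominated convergence.

Fix $R>0$ and norms on the spaces of $\bV$ and~$W$. Integrating~\eqref{E.ray} over $\|\bV\|,\|W\|\leq R$ and changing variables from $W$ to $\mu W$, we obtain
\[
\int_0^1\big|\cB_h\cap\{\|\bV\|\leq R,\ \|W\|\leq\mu R\}\big|\,\mu^{-d'}\,d\mu\to0\,,
\]
where $d'$ is the dimension of the space of~$W$. Thus the Lebesgue measure of $\cB_h\cap\{\|\bV\|\leq R,\ \|W\|\leq R/2\}$ tends to zero. As $R$ is arbitrary and the law of~$V$ is absolutely continuous, $\bP(V\in\cB_h)\to0$.

After rescaling $p$ by $\sqrt{2h}$, the level~$h$ becomes the level $\frac12$ of $\frac12|p|^2+V/(2h)$, and $\frac12|p|^2$ is isoenergetically nondegenerate. By the isoenergetic KAM theorem \cite[Section~6.3.2]{AKN}, there is a positive-measure set of invariant tori as soon as $h$ exceeds a constant that only depends on~$\|V\|$. This proves~(1).

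\subsubsection*{The almost sure statement}
By Fubini's theorem, the expected measure of $\{h\in[j,j+1]:V\in\cB_h\}$ tends to zero as $j\to\infty$. By Fatou's lemma, almost surely there are infinitely many~$j$ for which the chaotic levels in $[j,j+1]$ have positive measure. Transverse homoclinic orbits persist on nearby levels, so the first part of~(2) follows.

Let $F$ be an analytic first integral on $T^*\TT^d$. For $q\in\TT^d$ and a unit vector~$e$, the function
\[
F_{q,e}(h):=F\big(q,\sqrt{2(h-V(q))}\,e\big)
\]
is analytic on $(V(q),\infty)$. All these functions agree on the set of chaotic levels, which has an accumulation point. They are therefore restrictions of a single analytic function~$G$ on $(\min V,\infty)$. Thus $F=G\circ H_V$ on $\{p\neq0\}$, and by continuity $F$ is a function of~$H_V$ everywhere. \qed

\section{Proof of Theorem~\ref{T2}}\label{S.T2}

The dynamical input is the local model of Enciso, Peralta-Salas and Romaniega, which consists of an oscillator weakly coupled to $d-1$ pendulums.

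\begin{proposition}[{\cite[Proposition~3.1 and Remark~3.4]{EPR}}]\label{P.model}
There are a smooth function $w_0$ on~$\RR^d$, a ball $B\subset\RR^d$ centered at~$0$, a bounded open set $\cO\subset B\times\RR^d$, an open interval~$I_0$, an integer~$r$ and constants $\de,a>0$ with the following property. If $H$ is smooth and
\[
\big\|H-\tfrac12|P|^2-w_0(x)\big\|_{C^r(\cO)}<2\de\,,
\]
then for each $h\in I_0$ the set $\cO\cap\{H=h\}$ contains a horseshoe of entropy at least~$a$ and a set of invariant tori of measure at least~$a$.
\end{proposition}

The uniform constant~$a$ is obtained from the statements in~\cite{EPR} by shrinking $I_0$ and~$\de$. One uses the structural stability of hyperbolic sets for the entropy, and the measure estimate in the isoenergetic KAM theorem for the tori.

For a function $V$ on the torus, write $V_q(x):=V(q+x/L)$.

\begin{lemma}\label{L.positive}
For any ball $B'\subset\RR^d$, any smooth function~$w$ and any $s>0$, there is $p_0>0$ such that
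\[
\bP\{\|V^L_q-w\|_{C^r(\overline{B'})}<s\}\geq p_0
\]
for all~$q$ and all large~$L$.
\end{lemma}

\begin{proof}
The law of $V_q^L$ is independent of~$q$. Its covariance is a Riemann sum that converges to $2^{-d}\int_{[-1,1]^d}e^{i\xi\cdot(x-x')}d\xi$, locally uniformly with all derivatives. This gives convergence of the finite-dimensional distributions and, by Sobolev's embedding, tightness. So the law converges weakly to a centered Gaussian measure on $C^r(\overline{B'})$, as in \cite[Lemma~4.2]{EPR}.

The support of this measure is the common kernel of the continuous functionals of variance zero. Such a functional is a compactly supported distribution whose Fourier transform vanishes on $[-1,1]^d$. The transform is entire, so the functional is zero. The limit measure therefore has full support, and the portmanteau theorem concludes the proof.
\end{proof}

\subsubsection*{The upper bound for the probability of failure}
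Cover $[h_1,h_2]$ by finitely many intervals $I_0+b$. On each of them, Proposition~\ref{P.model} applies with $w:=w_0+b$ in place of~$w_0$. By a union bound it suffices to treat one interval.

If $R$ is large, then $L$ is large, and $Q$ contains $n_0\geq C^{-1}(\ell L)^d$ disjoint balls $q_j+L^{-1}B$. Let $N_s(V)$ be the number of indices~$j$ with $\|V_{q_j}-w\|_{C^r(\overline B)}<s$. By Lemma~\ref{L.positive}, $\bE N_{\de/2}(V^L)\geq p_0n_0$. Since $N_{\de/2}\leq n_0$, the set
\[
\cA_1:=\{V\in\cP_L:N_{\de/2}(V)\geq p_0n_0/2\}
\]
has probability at least $p_0/2$. We want to bound the probability of
\[
\cA_2:=\{V\in\cP_L:N_\de(V)<p_0n_0/4\}\,.
\]

The potential $V^L$ is a standard Gaussian vector in~$\cP_L$ for the Euclidean norm $\|V\|_*^2:=d_L(2\pi)^{-d}\|V\|_{L^2}^2$. Sobolev's inequality on each ball and the bound $\|\nabla^iV\|_{L^2}\leq CL^i\|V\|_{L^2}$ give, for $V\in\cP_L$,
\begin{equation}\label{E.Bernstein}
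\sum_j\|V_{q_j}\|_{C^r(\overline B)}^2\leq C\sum_{i\leq r+d}L^{d-2i}\|\nabla^iV\|_{L^2}^2\leq C\|V\|_*^2\,.
\end{equation}
If $V\in\cA_1$ and $V'\in\cA_2$, then $\|(V-V')_{q_j}\|_{C^r(\overline B)}\geq\de/2$ for at least $p_0n_0/4$ indices. By~\eqref{E.Bernstein}, $\operatorname{dist}_*(\cA_1,\cA_2)^2\geq n_0/C$. The Gaussian concentration inequality~\cite{Maurey},
\[
\bP(\cA_1)\,\bP(\cA_2)\leq e^{-\operatorname{dist}_*(\cA_1,\cA_2)^2/4}\,,
\]
now yields $\bP(\cA_2)\leq2p_0^{-1}e^{-n_0/C}$. Prefactors are absorbed by increasing~$R$.

The map $(x,P)\mapsto(q_j+x/L,P)$ carries the Hamiltonian $\frac12|P|^2+V_{q_j}(x)$ to~$H_V$. It conjugates the two flows, that of $H_V$ running $L$~times faster, and it multiplies the Liouville measure by~$L^{-d}$. Outside~$\cA_2$, at least $p_0n_0/4$ of the balls therefore carry, on every level in $I_0+b$, a horseshoe of entropy at least $aL$ and invariant tori of measure at least $aL^{-d}$. This proves~(1).

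\subsubsection*{The lower bound}
Cover $Q$ by at most $C(\ell L)^d$ balls of radius~$1/L$. By Lemma~\ref{L.positive} with $w=0$, the bound $|V^L|\leq1$ holds on each of them with probability at least $p_1>0$. These events are convex and symmetric, and the Gaussian correlation inequality~\cite{Royen} states that such events are positively correlated. Hence $\cA_3:=\{V:\sup_Q|V|\leq1\}$ has probability at least $e^{-C(\ell L)^d}$.

Let $Q'$ be the cube of side $2\ell$ concentric with~$Q$, let $\mathcal F_L$ be the product Fej\'er kernel of degree~$L$ and unit mass, and set
\[
\phi:=2(|h_2|+2)\,\mathcal F_L*(1_{Q'}-1_{Q'+\pi e_1})\in\cP_L\,.
\]
The two cubes are disjoint, and $\mathcal F_L*1_{Q'}\geq\frac34$ on~$Q$ if $R$ is large. So $\phi\geq|h_2|+2$ on~$Q$, while $\|\phi\|_*^2\leq C(\ell L)^d$. Since $\cA_3$ is symmetric,
\[
\bP(V^L\in\phi+\cA_3)\geq e^{-\|\phi\|_*^2/2}\,\bP(\cA_3)\geq e^{-C(\ell L)^d}\,.
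\]
On this event $V^L>h_2$ on~$Q$, which proves~(2). \qed

\subsubsection*{Proof of Corollary~\ref{cor}}
Analytic integrability is excluded by Theorem~\ref{T1}(2). So is integrability with nondegenerate first integrals, which implies zero topological entropy by a theorem of Paternain~\cite{Pat}. The grids in the second assertion contain at most $(2L)^{d+1}$ cubes in total, each satisfying $(\ell L)^d\geq(\pi/\nu')^d\log L$. If $\nu'$ is small, the probability of failure in each cube is at most $L^{-d-3}$, and the Borel--Cantelli lemma applies. \qed

\section{Random potentials on a compact manifold}\label{S.manifolds}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension~$d$. Let $u_1,u_2,\dots$ be an orthonormal sequence of real Laplace eigenfunctions that spans the orthogonal complement of the constants, ordered by eigenvalue. As in \cite[Section~6]{EPR}, consider the Hamiltonian $\frac12|p|_g^2+\widetilde V^J(q)$, where
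\[
\widetilde V^J:=J^{-1/2}\sum_{j=1}^Ja_ju_j
\]
and the $a_j$ are independent standard real Gaussians. We now denote by $L^2$ the eigenvalue of~$-\Delta$ corresponding to~$u_J$, so that $J$ is comparable to~$L^d$ by Weyl's law.

\begin{theorem}\label{T3}
Given $h_1<h_2$, there are constants $\nu,R,\ell_0>0$ such that the conclusion of Theorem~\ref{T2}(1) holds for $\widetilde V^J$ and every geodesic ball $Q\subset M$ of radius $\ell\in[R/L,\ell_0]$. In particular, there is $\nu'>0$ such that, for large~$J$ and with probability at least $1-e^{-\nu'J}$, every level in $[h_1,h_2]$ contains at least $\nu'J$ disjoint horseshoes and a set of invariant tori of measure at least~$\nu'$.
\end{theorem}

\begin{proof}
Set $V_q(x):=V(\exp_q(x/L))$, using any orthonormal frame at~$q$. We check the three facts on which the proof of Theorem~\ref{T2}(1) rests.

First, in these coordinates the kinetic energy is $\frac12g^{ij}(x/L)P_iP_j$. For large~$L$, it is within~$\de$ of $\frac12|P|^2$ in $C^r(\cO)$, uniformly in~$q$. So Proposition~\ref{P.model} applies whenever $\|V_q-w\|_{C^r(\overline B)}<\de$.

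Second, by H\"ormander's local Weyl law~\cite{Hor} (see also~\cite{NS16}), the covariance of $\widetilde V^J_q$ converges to a positive multiple of $\int_{|\xi|\leq1}e^{i\xi\cdot(x-x')}d\xi$. The convergence is locally uniform with all derivatives, and uniform in~$q$ and in the frame. The proof of Lemma~\ref{L.positive} thus applies along any sequence of points and frames, so $p_0$ can be chosen independently of them.

Third, $\widetilde V^J$ is a standard Gaussian vector in the span of $u_1,\dots,u_J$ for the norm $\|V\|_*^2:=J\|V\|_{L^2}^2$. On this space, elliptic estimates give $\|\nabla^iV\|_{L^2}\leq CL^i\|V\|_{L^2}$, so~\eqref{E.Bernstein} holds.

The argument of Section~\ref{S.T2} used nothing else, and it proves the first assertion. The second one is the case $\ell=\ell_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} S. Angenent, A variational interpretation of Melnikov's function and exponentially small separatrix splitting, in: \emph{Symplectic geometry}, London Math. Soc. Lecture Note Ser. 192, 1993, 5--35.

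\bibitem{AKN} V.I. Arnold, V.V. Kozlov, A.I. Neishtadt, \emph{Mathematical aspects of classical and celestial mechanics}, 3rd ed., Springer, Berlin, 2006.

\bibitem{BFGS} I. Baldom\'a, E. Fontich, M. Guardia, T.M. Seara, Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results, J. Differential Equations 253 (2012) 3304--3439.

\bibitem{CFL} X. Cabr\'e, E. Fontich, R. de la Llave, The parameterization method for invariant manifolds I, II, Indiana Univ. Math. J. 52 (2003) 283--328, 329--360.

\bibitem{Combot} T. Combot, Rational integrability of trigonometric polynomial potentials on the flat torus, Regul. Chaotic Dyn. 22 (2017) 386--407.

\bibitem{CMP} G. Contreras, J.A.G. Miranda, L.G. Perona, Positive topological entropy of Tonelli Lagrangian flows, arXiv:2402.11416.

\bibitem{Cre} J. Cresson, Hyperbolicity, transversality and analytic first integrals, J. Differential Equations 196 (2004) 289--300.

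\bibitem{Dov} S.A. Dovbysh, Transversal intersection of separatrices and branching of solutions as obstructions to the existence of an analytic integral in many-dimensional systems I, Collect. Math. 50 (1999) 119--197.

\bibitem{EGP} A. Enciso, M. Garz\'on, D. Peralta-Salas, Low-energy dynamics in generic potential fields: hyperbolic periodic orbits and non-ergodicity, arXiv:2510.06073.

\bibitem{EPR} A. Enciso, D. Peralta-Salas, \'A. Romaniega, Non-integrability and chaos for natural Hamiltonian systems with a random potential, arXiv:2204.05964.

\bibitem{FS} B. Fiedler, J. Scheurle, Discretization of homoclinic orbits, rapid forcing and ``invisible'' chaos, Mem. Amer. Math. Soc. 119 (1996), no.~570.

\bibitem{Hor} L. H\"ormander, The spectral function of an elliptic operator, Acta Math. 121 (1968) 193--218.

\bibitem{KT} V.V. Kozlov, D.V. Treshchev, On the integrability of Hamiltonian systems with toral position space, Math. USSR-Sb. 63 (1989) 121--139.

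\bibitem{MM} L. Markus, K.R. Meyer, Generic Hamiltonian dynamical systems are neither integrable nor ergodic, Mem. Amer. Math. Soc. 144 (1974).

\bibitem{Maurey} B. Maurey, Some deviation inequalities, Geom. Funct. Anal. 1 (1991) 188--197.

\bibitem{NS09} F. Nazarov, M. Sodin, On the number of nodal domains of random spherical harmonics, Amer. J. Math. 131 (2009) 1337--1357.

\bibitem{NS16} F. Nazarov, M. Sodin, Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions, J. Math. Phys. Anal. Geom. 12 (2016) 205--278.

\bibitem{Palmer} K.J. Palmer, Exponential dichotomies and transversal homoclinic points, J. Differential Equations 55 (1984) 225--256.

\bibitem{Pat} G.P. Paternain, On the topology of manifolds with completely integrable geodesic flows II, J. Geom. Phys. 13 (1994) 289--298.

\bibitem{PM} R. P\'erez-Marco, Convergence or generic divergence of the Birkhoff normal form, Ann. of Math. 157 (2003) 557--574.

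\bibitem{Royen} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, Far East J. Theor. Stat. 48 (2014) 139--145.

\end{thebibliography}

\end{document}
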